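# Counting moduli of curves with algebraically trivial Ceresa cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider families of non-hyperelliptic complex curves of genus $g$ whose Ceresa cycles are torsion modulo algebraic equivalence. We show that such a family has at most $6\rho$ moduli, where $\rho$ is the Picard number of the Jacobian of any of its members. This bound does not depend on the genus. We also show that the number of moduli never exceeds $6\sqrt{g\log_2 4g}$. The previous general bound was $2g-2$.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge3$, embedded in its Jacobian $JC$. Its Ceresa cycle $C-(-1)_*C$ is homologous to zero. Denote by $Z_g\subset M_g$ the set of curves for which this cycle is torsion modulo algebraic equivalence. It is a countable union of closed subvarieties, and it contains the hyperelliptic locus, which has dimension $2g-1$. How large can its other components be? This problem goes back to the work of A. Collino and G. P. Pirola [4], and was raised again by J. Laga and A. Shnidman ([8], §1.3).

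G. Ceresa [3] proved that $Z_g\ne M_g$. For $g\ge4$, Collino and Pirola [4] showed that $Z_g$ contains no subvariety of codimension less than $(g+2)/3$. The best general bound known to us is due to Pirola and F. Zucconi [11]: if $g\geq4$ and an irreducible $Y\subset Z_g$ is not contained in the hyperelliptic locus, then
$$\dim Y\le 2g-2.\tag{1}$$
The known examples are much smaller. The first non-hyperelliptic point of $Z_3$ was found by A. Beauville and C. Schoen [2], and the Picard curves form a surface in $Z_3$ [8].

We replace (1) by the following estimates (Theorems 1 and 3).

**Theorem.** *Let $Y\subset Z_g$ be an irreducible subvariety containing a non-hyperelliptic curve $C$, and let $\rho(JC)$ be the Picard number of $JC$. Then*
$$\dim Y\le 6\rho(JC)\qquad\text{and}\qquad \dim Y\le 6\sqrt{g\log_2 4g}.$$

Thus, for Jacobians of bounded Picard number, the answer to the problem is that the dimension is bounded independently of $g$. For instance, Ceresa's theorem holds at a very general point of every seven-dimensional subvariety through a non-hyperelliptic curve with $\operatorname{End}(JC)=\mathbb Z$. This improves (1) for $g\ge5$. The second estimate needs no assumption on the Jacobian and improves (1) for $g\ge80$. We do not obtain a bound independent of both $g$ and $\rho$, and we do not expect our constants to be sharp.

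Section 2 contains preliminaries. In Section 3 we study a single infinitesimal deformation. The first estimate is proved in Section 4. In Section 5 we show that a constant part of rank at least two in the cohomology comes from a map onto a fixed curve (Theorem 2), and deduce the second estimate.

The idea of the proof is as follows. The derivative of the normal function along a tangent vector $\xi$ is a skew bracket on $H^0(K_C)$. On the kernel of $\xi$ it is the adjoint form of [4] and [11]. Modulo algebraic equivalence this bracket need not vanish, but many subspaces are closed under it. If $Y$ is large, we can choose $\xi$ degenerate on every noncompact factor of the Hodge group. A residue calculation then produces a divisor giving equality in Clifford's theorem. For the second estimate we freeze the factors one at a time. This produces a tower of hyperbolic curves, whose length is bounded by the Hurwitz formula.

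Throughout, a *family* is a smooth projective family $\{C_t\}$ of curves of genus $g\ge2$, with a section, over a polydisc $B$. The *base divisor* of a space of one-forms is the largest divisor on which all of them vanish.

## 2. Preliminaries: the normal function and the bracket of one-forms

Put $H=H^1(C_t,\mathbb R)$ and $V_t=H^0(K_{C_t})\subset H_{\mathbb C}$. Let $J_t\in\mathfrak{sp}(H)$ act as $i$ on $V_t$ and as $-i$ on $\overline V_t$. The Lie algebra $\mathfrak{sp}(H)$ acts on $\Lambda^3H$ by derivations. The Abel–Jacobi invariant of the Ceresa cycle lies in the real torus $(\Lambda^3H)^*/H_3(JC_t,\mathbb Z)$. We lift it to a real analytic map $\nu:B\to(\Lambda^3H)^*$.

**Definition.** A family is *special* if there is a subspace $M\subset\Lambda^3H$ such that $\nu|_M$ is constant and, for every $t$, we have $J_tM\subset M$ and $\Lambda^3V_t\subset M_{\mathbb C}$. A Lie subalgebra $\mathfrak m\subset\mathfrak{sp}(H)$ is then *admissible* if it contains all $J_t$ and preserves $M$.

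Subfamilies of special families are special. The algebra generated by the $J_t$ is admissible; we call it *minimal*.

**Lemma 1.** *If the Ceresa cycles of the $C_t$ are torsion modulo algebraic equivalence, then the family is special. The Lie algebra of the Hodge group of a very general fibre is admissible.*

*Proof.* There are countably many rational subspaces of $\Lambda^3H$ and countably many $\mathbb Q$-subgroups of $Sp(H)$. Hence, for very general $t$, the smallest rational Hodge substructure $M$ with $\Lambda^3V_t\subset M_{\mathbb C}$ does not depend on $t$, and it is a Hodge substructure containing $\Lambda^3V_t$ for every $t$. For the same reason the Lie algebra of the very general Hodge group contains all $J_t$.

A correspondence with a curve $\Gamma$ induces a morphism $H^3(JC_t)\to H^1(\Gamma)(-1)$. It kills $\Lambda^3V_t$, and so it kills $M$ for very general $t$. Therefore $\nu(t)|_M$ is rational for such $t$. Being real analytic, it is constant. $\square$

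Fix a fibre $C$ and write $V=H^0(K_C)$. Let $\xi\in H^1(T_C)$ be represented by a Beltrami differential $\mu$. For $x\in V$ write
$$\mu x=\xi x+\bar\partial f_x,\qquad \xi x\in\overline V,$$
where the smooth function $f_x$ depends linearly on $x$. Define $[x,y]\in V$ by
$$\int_C[x,y]\wedge\bar z=\int_C(f_xy-f_yx)\wedge\bar z\qquad\text{for all } z\in V.\tag{2}$$
The $f_x$ are determined up to constants $c(x)$. Changing them adds $c(x)y-c(y)x$ to the bracket.

Suppose that the family is special and $\mathfrak m$ is admissible. Put
$$\mathfrak p=\{\zeta\in\mathfrak m_{\mathbb C}:\ \zeta V\subset\overline V,\ \zeta\overline V=0\}.$$
We regard $\zeta\in\mathfrak p$ as the symmetric form $\zeta(x,y)=\int_Cx\wedge\zeta y$ on $V$, and we take its kernel in $V$. Let $T\subset H^1(T_C)$ be the image of the Kodaira–Spencer map. For $\xi\in T$ the operator $x\mapsto\xi x$ is a multiple of a derivative of $J_t$, so it belongs to $\mathfrak p$.

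**Lemma 2.** *For $\xi\in T$, $\zeta\in\mathfrak p$ and $x,y,z\in V$, the bracket of $\xi$ satisfies*
$$\zeta([x,y],z)+\zeta([y,z],x)+\zeta([z,x],y)=0.\tag{3}$$

*Proof.* We use B. Harris's computation of the derivative of the harmonic volume [7]. Take a disc tangent to $\xi$ and trivialize the family smoothly. The Abel–Jacobi maps become maps $u_t$ from $C$ to a fixed real torus, and $u_t^*a$ is the harmonic representative of $a\in H_{\mathbb C}$ on $C_t$. Put $\dot u_a=a(\partial_tu_t)$.

Differentiating a holomorphic form of class $x+t\,\xi x+O(t^2)$ and taking $(0,1)$-parts, we get $\mu x=\xi x+\bar\partial\dot u_x$. So we may take $f_x=\dot u_x$. Up to a nonzero constant, the derivative of $\nu(a\wedge b\wedge c)$ is
$$\int_C\dot u_a\,b\wedge c+\dot u_b\,c\wedge a+\dot u_c\,a\wedge b .$$
On $x\wedge y\wedge\bar z$ this equals (2). The derivative vanishes on $\zeta(x\wedge y\wedge z)\in M_{\mathbb C}$, which gives (3). Since $\zeta$ is symmetric, (3) does not depend on the constants $c(x)$. $\square$

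Call a subspace $S\subset V$ *closed* if $[S,S]\subset S$. By (3), **every intersection of kernels of elements of $\mathfrak p$ is closed**, for every $\xi\in T$.

We now describe $\mathfrak p$. The algebra $\mathfrak m$ is stable under the Cartan involution $\operatorname{Ad}J_t$, so it is reductive. Let $\mathfrak g_1,\dots,\mathfrak g_s$ be its noncompact simple factors. Since $J_t$ has only two eigenvalues, at most one $\mathfrak g_j$ acts nontrivially on any irreducible constituent of $H_{\mathbb C}$. Thus $H=H_0\oplus\dots\oplus H_s$, where $H_j=\mathfrak g_jH$ for $j\ge 1$ and all $\mathfrak g_j$ kill $H_0$. Accordingly,
$$V=V_0\oplus V_1\oplus\dots\oplus V_s,\qquad\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_s .$$
The common kernel of $\mathfrak p_j$ is the sum of the $V_l$ with $l\ne j$. We denote by $\xi_j$ the component of $\xi$ in $\mathfrak p_j$.

By Satake's classification ([12]; see also [5], §1.3), each factor has one of the following types.

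* **(I)** $\mathfrak{su}(p,q)$, $p\ge q\ge2$. Here $V_j=(R\otimes U)\oplus(R'\otimes U^*)$ and $\mathfrak p_j=R^*\otimes R'^*$, with $\dim R=p$ and $\dim R'=q$.
* **(II), (III)** $\mathfrak{so}^*(2p)$ with $p\geq5$, and $\mathfrak{sp}(2p,\mathbb R)$. Here $V_j=R\otimes U$ with $\dim R=p$, and $\mathfrak p_j$ is $\Lambda^2R^*$, respectively $S^2R^*$. The space $U$ carries a nondegenerate alternating, respectively symmetric, form. We use it to identify $U$ with $U^*$, and we put $R'=R$, $q=p$.
* **(B)** $\mathfrak{su}(n,1)$, $n\ge2$. Here $\dim\mathfrak p_j=n$, and $V_j$ is a sum of spaces $\Lambda^a\mathfrak p_j^*$, $1\le a\le n$, on which $\mathfrak p_j$ acts by contraction. If $a$ occurs, so does $n+1-a$.
* **(S)** $\mathfrak{so}(n,2)$, $n\ge5$. Here $V_j$ is a sum of spin or half-spin modules of $\mathfrak{so}(n)$, on which $\mathfrak p_j=\mathbb C^n$ acts by Clifford multiplication.

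In types (I)–(III), an element $\zeta\in\mathfrak p_j$ is a bilinear form on $R\times R'$, and
$$\zeta(a\otimes u,a'\otimes u')=\zeta(a,a')\langle u,u'\rangle.$$
For $\beta\in R^*$, $\alpha\in R'^*$ and $x\in V$, let $\beta x\in U$ and $\alpha x\in U^*$ be the contractions of the corresponding components of $x$. Then $\mathfrak p_j$ contains the form
$$\zeta_{\beta\alpha}(x,y)=\langle\beta x,\alpha y\rangle+\langle\beta y,\alpha x\rangle .$$
If $\alpha$ and $\beta$ are nonzero, and independent in types (II) and (III), then
$$\ker\zeta_{\beta\alpha}=\{x:\ \beta x=0,\ \alpha x=0\}.\tag{4}$$

## 3. The kernel of an infinitesimal deformation

Fix $\xi\in H^1(T_C)$ and the corresponding extension
$$0\to\mathcal O_C\to E\to K_C\to0 .$$
Holomorphic sections of $E$ are pairs $(f,x)$ with $x$ holomorphic and $\bar\partial f=\mu x$. Put $e=(1,0)$. Every $x\in\ker\xi$ has a lift $\tilde x=(f_x,x)$, and
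$$e\wedge\tilde x=x,\qquad\tilde x\wedge\tilde y=[x,y].$$

Let $S\subset\ker\xi$ have dimension $n\ge2$, and let $\tilde S\subset H^0(E)$ be its preimage. We call $S$ *split* if it lifts into a line subbundle $L\subset E$. Equivalently, $[S,S]=0$ for a suitable choice of the constants $c(x)$. We call $S$ a *progression* if $S=\langle x,\tau x,\dots,\tau^{n-1}x\rangle$ for some rational function $\tau$.

A split space has two properties which we use repeatedly.

**(a)** *The class $\xi$ kills every form vanishing on the base divisor of $S$.* Indeed, $L$ projects isomorphically onto $K_C(-D)$, where $D$ is contained in the base divisor. So all sections of $K_C(-D)$ lift to $E$.

**(b)** *Two independent elements of $\tilde S$ with zero wedge product lie in $H^0(L)$.* Indeed, for $\tilde x,\tilde y\in H^0(L)$ we have $(\tilde x+ae)\wedge(\tilde y+be)=ay-bx$. If this vanishes and $(a,b)\neq0$, the two elements are dependent. In particular, two split spaces meeting in dimension at least two have the same $L$.

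**Lemma 3.** *If $S$ is closed, then $\tilde S$ contains two independent elements with zero wedge product, and $S$ is split or a progression.*

*Proof.* The wedge product maps $\Lambda^2\tilde S$ to $S$. The Grassmannian of planes in $\tilde S$ has dimension $2n-2\ge n$, so the kernel contains a decomposable element. It determines a line subbundle $L\subset E$.

Let $P=\tilde S\cap H^0(L)$, and let $Q$ be the image of $\tilde S$ in $H^0(E/L)$. Their dimensions satisfy $a\geq2$ and $a+b=n+1$. Moreover $PQ\subset S$, and $e\notin P$ because $h^0(L)\ge2$. If $b=1$, then $S$ is split.

If $b\ge2$, then $\dim PQ\le a+b-1$. The linear version of Vosper's theorem (see [1]) says that $P$ and $Q$ are then progressions with the same ratio. Hence $S=PQ$ is a progression.

We recall the proof of this theorem in our case. At a general point, the orders of vanishing of $P$, $Q$ and $PQ$ fill the intervals $[0,a-1]$, $[0,b-1]$ and $[0,a+b-2]$. Let $\tau$ be the ratio of elements of $P$ of orders $a-1$ and $a-2$. Counting orders gives $\dim(Q+\tau Q)\le b+1$. A nonconstant function preserves no nonzero finite-dimensional space. So $Q_1=Q\cap\tau^{-1}Q$ has dimension $b-1$, and $Q_1+\tau Q_1=Q$. By induction, $Q$ is a progression with ratio $\tau$. In particular, $\tau$ is a ratio of elements of $Q$ of orders $b-1$ and $b-2$, and the same argument applies to $P$. $\square$

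**Lemma 4.** *Let $S\subset\ker\xi$ be closed, and let $\pi:S\to A\otimes U$ be a linear surjection, $U\ne0$. Assume that $\dim A\ge3$, or that $\dim A=2$ and $\dim\ker\pi\ge2$. If $S_\beta=\ker((\beta\otimes1)\pi)$ is closed for every nonzero $\beta\in A^*$, then $S$ is split.*

*Proof.* Put $m=\dim U$. Either $(n,m)=(3,1)$ or $n\ge2m+2$.

In the first case every plane in $S$ is closed. So $x\wedge y\wedge[z,w]$ is an alternating bilinear form on $\Lambda^2S$. The space of such forms has dimension three, and it is filled by the brackets $c(x)y-c(y)x$. Hence $S$ is split.

In the second case we may assume that $S$ is a progression, and identify it with $H^0(\mathbb P^1,\mathcal O(n-1))$. Suppose that $S_\beta$ is a progression whose ratio has degree $d$ on $\mathbb P^1$. Then $d(n-m-1)\le n-1$, so $d=1$ and $S_\beta$ has a base point on $\mathbb P^1$. Evaluation at this point has the form $(\beta\otimes u^*)\pi$, so the point determines $\beta$ up to a scalar. If $\ker\pi\ne0$, only finitely many points can occur.

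Thus, for general $\beta$, the space $S_\beta$ is not a progression. It is split by Lemma 3. Two such spaces span $S$ and meet in dimension $n-2m\ge2$. By (b), $S$ is split. $\square$

**Lemma 5.** *Let $\xi\ne0$, and let $W=\ker\xi$ be split, of dimension at least two. Normalize the bracket so that $[W,W]=0$. If $[W,V]\subset W$, then $C$ is hyperelliptic.*

*Proof.* As in (a), $L\cong K_C(-D)$ and $W=H^0(K_C-D)$. We have $D\ne0$ since $\xi\ne0$, and $\deg D<2g-2$ since $\dim W\ge2$.

Outside $D$, the bundle $L$ consists of the pairs $(\sigma x,x)$, where $\sigma$ is a smooth vector field with $\bar\partial\sigma=\mu$. Near $D$, the field $\sigma$ is the sum of a smooth field and a meromorphic field $v$ with polar divisor exactly $D$. Our normalization is $f_x=\sigma x$ for $x\in W$.

For $y\in V$ put $F_y=\sigma y-f_y$. Then $\bar\partial F_y=\xi y$ outside $D$, and $f_xy-f_yx=F_yx$ for $x\in W$. Near $D$, the form $F_yF_zx$ differs from $(vy)(vz)x$ by a bounded form, because $vx$ is holomorphic. By (2) and Stokes' theorem,
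$$\xi([x,y],z)+\xi([x,z],y)=\int_Cx\wedge d(F_yF_z)=2\pi i\sum_{P\in D}\operatorname{res}_P\big(v^2x\cdot yz\big).\tag{5}$$
The left side is zero by assumption.

Suppose that $C$ is not hyperelliptic. By Noether's theorem the products $yz$ span $H^0(2K_C)$. This space surjects onto $H^0(2K_C|_D)$, since $\deg D<2g-2$. So (5) shows that $v^2x$ is holomorphic. In other words,
$$h^0(K_C-2D)=h^0(K_C-D)\ge2 .$$
By Riemann–Roch, $h^0(2D)=h^0(D)+\deg D\ge\deg D+1$. Thus $2D$ gives equality in Clifford's theorem. It is neither zero nor canonical, which is a contradiction. $\square$

## 4. The estimate in terms of the Picard number

**Theorem 1.** *Let $Y\subset Z_g$ be an irreducible subvariety containing a non-hyperelliptic curve $C$. Then $\dim Y\le6\rho(JC)$.*

We work with a special family and an admissible algebra. Let $r_j$ be the rank of the map $T\to\mathfrak p_j$. The first half of the next proof adapts the base point argument of [11].

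**Lemma 6.** *In types (I)–(III) we have $r_j\le3q$. In types (B) and (S) we have $r_j\le6$. In particular, $r_j\le3\dim V_j$ in all cases.*

*Proof.* In types (I)–(III) we may assume that $\dim\mathfrak p_j>3q$. Then $p\ge4$, and $p\ge6$ in types (II) and (III). For a general three-dimensional $A\subset R$, the spaces $A\otimes U$ and $R\otimes U$ have the same base divisor.

By (4), the space $V_0\oplus(A\otimes U)$ is an intersection of kernels of elements of $\mathfrak p$. The same holds when $A$ is replaced by a plane in $A$. If $\xi\in T$ kills $A\otimes U$, then $V_0\oplus(A\otimes U)$ is split by Lemma 4. By (a), $\xi$ kills $R\otimes U$, so $\xi_j=0$. Killing $A\otimes U$ imposes at most $3q$ linear conditions. Hence $r_j\le3q$.

In types (B) and (S), suppose that $r_j\ge7$, so that $n\ge7$. Choose a plane $\Pi$ in the image of $T$ in $\mathfrak p_j$, isotropic in type (S). For $z\in\mathbb P(\Pi)$ put
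$$S_z=V_0\oplus\ker(z|_{V_j}).$$
These spaces are closed, pairwise distinct, and of the same dimension. Their intersection $S_*$ has dimension at least two. In type (B) this is seen on a summand $\Lambda^a$ with $a\le(n+1)/2\le n-3$, where the common kernel has dimension $\binom{n-2}a$. In type (S) an irreducible summand has dimension at least eight. An isotropic vector kills one half of it, and an isotropic plane kills one quarter.

The base divisor of $S_z$ is contained in that of $S_*$. The field generated by the ratios of elements of $S_z$ contains the corresponding field for $S_*$, which has finite index in $\mathbb C(C)$. So there are finitely many possibilities for the divisor and for the field.

For each $z$ choose $\xi\in T$ with $\xi_j$ representing $z$, and apply Lemma 3 to $S_z$. We obtain $z\ne z'$ with the same base divisor $\Delta$, the same field $\mathcal F$, and the same alternative in Lemma 3. In the split case, (a) shows that $z$ kills $S_{z'}$, which is false. In the other case, for $0\ne x_0\in S_*$, both progressions are equal to
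$$\{x\in H^0(K_C-\Delta):\ x/x_0\in\mathcal F\},$$
which is also false.

The last assertion follows because $\dim V_j\ge2$ in types (B) and (S). $\square$

**Lemma 7.** *If $C$ is not hyperelliptic, then $\dim T\le6s$.*

*Proof.* By Noether's theorem, $T\to\mathfrak p$ is injective. We impose one condition on each component $\xi_j$.

If $r_j\le6$, we require $\xi_j=0$. Otherwise the factor has type (I)–(III) and $q\ge3$, by Lemma 6. Let $A_j\subset R$ be the kernel of $\xi_j:R\to R'^*$. We require $\dim A_j\ge2$ in type (I) with $p=q$, and $\dim A_j\ge3$ in all other cases.

These determinantal cones have codimension at most $6$ in types (II) and (III). In type (I) the codimension is $4$, $6$, $3$ for $p-q=0,1,2$, and it is zero for $p-q\ge3$. So, if $\dim T>6s$, some nonzero $\xi\in T$ satisfies all the conditions. Put $W=\ker\xi$. We check the hypotheses of Lemma 5.

*The space $W$ is split.* Take $j$ with $\xi_j\ne0$, and let $\pi:W\to A_j\otimes U$ be the projection. In type (I) with $p=q$, the form $\xi_j$ also has a kernel of dimension at least two in $R'$, so $\dim\ker\pi\ge2$. Take a nonzero $\alpha\in\xi_j(R)\subset R'^*$. It vanishes on $W$. For $\beta\in R^*$ with $\beta|_{A_j}\ne0$, the space
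$$\{x\in W:\ \beta x=0\}=W\cap\ker\zeta_{\beta\alpha}$$
is closed. By Lemma 4, $W$ is split. We normalize the bracket so that $[W,W]=0$.

*We have $[W,V]\subset W$.* We must prove that
$$\xi([x,y],z)=0\qquad\text{for }x\in W,\ y,z\in V.\tag{6}$$
By (3) with $\zeta=\xi$, the left side is symmetric in $y$ and $z$. We may assume that each of $x,y,z$ lies in one summand $V_l$, and is a pure tensor if that summand has type (I)–(III). We may also assume that $z\in V_j$ with $\xi_j\ne0$.

Let $\alpha\in\xi_j(R)$. Since $\dim A_j\ge2$, there is $\beta\in R^*$ with $\beta x=0$ and $\beta|_{A_j}\ne0$. Then $\zeta_{\beta\alpha}$ kills $x$. For $w\in W$, identity (3) for the triple $(x,y,w)$ reduces to
$$0=\zeta_{\beta\alpha}([x,y],w)=\langle\beta w,\alpha[x,y]\rangle .$$
The vectors $\beta w$ fill $U$, so $\alpha[x,y]=0$. This proves (6) when $z\in R\otimes U$ and, by symmetry, when $y\in R\otimes U$.

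It remains to treat type (I), with $z=a'\otimes u'\in R'\otimes U^*$ and with $y$ having no component in $R\otimes U$. Put $\beta=\xi_j(\cdot,a')$, which we may assume nonzero. Then $\beta x=\beta y=0$. Since $q\ge3$, there is a nonzero $\alpha\in R'^*$ with $\alpha x=\alpha y=0$. The closed space (4) contains $x$ and $y$. Hence $\beta[x,y]=0$, which gives (6).

Lemma 5 now shows that $C$ is hyperelliptic, a contradiction. $\square$

*Proof of Theorem 1.* Near a general point of $Y$, choose a family of non-hyperelliptic curves from $Y$ with $\dim B=\dim Y$ and injective Kodaira–Spencer map. By Lemma 1 we may take for $\mathfrak m$ the Lie algebra of the Hodge group of a very general fibre $C_t$.

The projectors onto $H_1,\dots,H_s$ commute with the Hodge group and are self-adjoint for the polarization. They therefore give $s$ independent elements of $NS(JC_t)\otimes\mathbb R$. The Picard number does not decrease under specialization, so $s\le\rho(JC)$. Apply Lemma 7. $\square$

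## 5. Maps onto fixed curves and the estimate in terms of the genus

The *constant part* of a family is $F=\bigcap_tV_t\subset H_{\mathbb C}$.

For a special family and the minimal algebra, $F$ is the summand $V_0$. Indeed, the derivatives of $J_t$ anticommute with $J_t$, so they lie in $\bigoplus\mathfrak g_j$ and kill $H_0$. This gives $V_0\subset F$. Conversely, every line in $F$ is stable under the minimal algebra, so it is killed by all $\mathfrak g_j$. In particular, $F$ is closed at every point of $B$.

**Theorem 2.** *Suppose that the constant part $F$ of a special family has dimension at least two. Then there are a fixed curve $\Gamma$ and a holomorphic family of maps $\pi_t:C_t\to\Gamma$ such that $F=\pi_t^*H^0(K_\Gamma)$.*

*Proof.* First restrict to a disc in $B$, with coordinate $t$ and total space $X$. Every $x\in F$ has constant periods, so it lifts to a closed holomorphic one-form $\tilde x$ on $X$. On each fibre, $E=\Omega^1_X|_{C_t}$ and $e=dt$.

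Apply Lemma 3 and pass to a smaller disc. We find two combinations $\eta,\eta'$ of $dt$ and the $\tilde x$, with coefficients holomorphic in $t$, which are independent in each $H^0(E)$ and satisfy $\eta\wedge\eta'=0$. Write $\eta'=\tau\eta$; the function $\tau$ is nonconstant on the fibres. Let $v$ be the meromorphic vector field with $v(t)=1$ and $\eta(v)=0$. Put $\varphi_x=\tilde x(v)$. We claim that $\varphi_x$ depends only on $t$.

If $F$ is split for uncountably many $t$, the claim follows from (b). Otherwise $F$ is a progression for very general $t$. Let $\mathcal R$ be the field generated by the meromorphic functions of $t$ and the ratios $x/y$ of the relative forms $x,y\in F$. It contains $\tau$. Since $F$ is closed, the identity $\tilde x\wedge\eta=\varphi_x\,dt\wedge\eta$ shows that $\varphi_x\in\mathcal R$. Since the $\tilde x$ are closed forms, the identity
$$v(\tau)\,dt\wedge\eta=d\eta'-\tau\,d\eta$$
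shows that $v(\tau)\in\mathcal R$. The field $\mathcal R$ is algebraic over the field generated by $\tau$ and the functions of $t$. Hence $v$ preserves $\mathcal R$ and commutes with the trace to $\mathcal R$.

Write $x=\lambda\,d\tau$ as a relative form. Cartan's formula gives, on the fibres,
$$v(\lambda)\,d\tau+\lambda\,d(v(\tau))=L_vx=d\varphi_x .\tag{7}$$
On a very general fibre, $\mathcal R$ is the function field of $\mathbb P^1$. The trace of a holomorphic form to $\mathbb P^1$ is zero, so $\operatorname{Tr}\lambda=0$. Taking the trace of (7), we get $d\varphi_x=0$ on the fibres. This proves the claim.

The rest is the Castelnuovo–de Franchis argument (compare [6]). Let $x_1,\dots,x_n$ be a basis of $F$. Put $h_i=x_i/x_1$ for $i\ge2$, and $h_1=dh_2/x_1$. Since $L_vx_i=0$, all $h_i$ are first integrals of $v$. So a polynomial relation among them on a general fibre holds on the whole of $X$. The image of $C_t$ under $(h_1,\dots,h_n)$ is therefore constant along every disc, and hence on $B$.

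Let $\Gamma$ be the smooth projective model of this image. The forms $x_1=dh_2/h_1$ and $x_i=h_ix_1$ are pulled back from $\Gamma$, where they must be holomorphic. Thus $\Gamma$ has genus at least two, and the meromorphic map from the total space to $\Gamma$ is holomorphic. The space $\pi_t^*H^0(K_\Gamma)$ is constant and contains $F$, so it equals $F$. $\square$

**Lemma 8.** *Let $F$ and $F'$ be the constant parts of a special family and of a subfamily. If $\dim F\ge2$ and $F'\ne F$, then*
$$\dim F'-1\ge2(\dim F-1).$$

*Proof.* Let $\Gamma$ and $\Gamma'$ be the curves given by Theorem 2. A curve of the subfamily maps onto both. The function field of $\Gamma$ is generated by the functions $x/y$ and $d(x/y)/z$ with $x,y,z\in F$. Since $F\subset F'$, we obtain a map $\Gamma'\to\Gamma$. Its degree is at least two because the genera differ. Apply the Hurwitz formula. $\square$

**Theorem 3.** *Let $Y\subset Z_g$ be an irreducible subvariety not contained in the hyperelliptic locus. Then $\dim Y\le6\sqrt{g\log_24g}$.*

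*Proof.* Consider any special family of non-hyperelliptic curves with injective Kodaira–Spencer map and base of dimension $k>0$. Use its minimal algebra. By Lemma 7, $s\ge k/6$. So some $V_j$ with $j\ge1$ has dimension at most $6g/k$.

By Lemma 6, the period map of $H_j$ has rank at most $18g/k$ at every point. Take a small polydisc in its fibre through a point of maximal rank. This gives a special subfamily of dimension $k'$, with
$$k^2-k'^2\le2k(k-k')\le36g.\tag{8}$$
Its constant part contains $V_0\oplus V_j$, so it is strictly larger than the previous one.

Start with the family used in the proof of Theorem 1, and repeat this construction until the base is a point. Suppose that this takes $N$ steps. The constant parts have dimensions $q_0<q_1<\dots<q_N=g$. If $N\ge2$, then $q_2\ge2$, and Lemma 8 gives $g-1\ge2^{N-2}$. Hence $N\le\log_24g$ in all cases. Adding the inequalities (8), we obtain $(\dim Y)^2\le36g\log_24g$. $\square$

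**Corollary 1.** *Let $C$ be a non-hyperelliptic complex curve of genus $g$. Suppose that its field of moduli has transcendence degree over $\mathbb Q$ greater than*
$$\min\big\{6\rho(JC),\ 6\sqrt{g\log_24g}\big\}.$$
*Then its Ceresa cycle has infinite order modulo algebraic equivalence.*

*Proof.* Let $Y$ be the $\overline{\mathbb Q}$-Zariski closure of $[C]$ in $M_g$. Its dimension is the transcendence degree in question, and its very general points are conjugates of $C$. If $[C]\in Z_g$, then $Y\subset Z_g$. Apply Theorems 1 and 3. $\square$

## Appendix: examples

**Example 1.** A very general Picard curve $y^3=x^4+ax^2+bx+c$ has a Jacobian of Picard number one. These curves have two moduli and lie in $Z_3$ [8]. So the best constant in Theorem 1 lies between $2$ and $6$. A very general hyperelliptic Jacobian also has Picard number one, so the hyperelliptic locus has to be excluded.

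**Example 2.** Let $\psi_t:C_t\to A$ be a holomorphic family of maps to a fixed abelian variety. Suppose that each is birational onto its image and that the Ceresa cycles of the $C_t$ are torsion modulo algebraic equivalence. We claim that the curves $\psi_t(C_t)$ are translates of each other.

The pulled-back one-forms lie in the constant part and span a space of dimension at least two. So Theorem 2 applies. The map $\pi_t$ is surjective on fundamental groups, since a nontrivial intermediate unramified cover of $\Gamma$ would enlarge the constant part. Integrating the forms on $\Gamma$, we get $\psi_t=\psi\circ\pi_t+a(t)$ for a fixed map $\psi:\Gamma\to A$. This proves the claim. For hyperelliptic curves it is a theorem of Pirola [9]; see also [10] for the relation between such rigidity and the Abel–Jacobi map.
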